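\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bi}{\mathrm{bi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{The Homogeneity Conjecture for Finite Quotients of Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Deng disproved Wolf's Homogeneity Conjecture using cyclic groups of odd order and left invariant metrics on $\Sp(2)$. We determine all connected simply connected Lie groups, compact or not, on which a single left invariant metric has cyclic counter examples of every order $m\geq3$. We also determine all those on which the conjecture is true for every left invariant metric and every finite deck group. The remaining groups are built from the five compact exceptional groups. On them the conjecture fails, but for each metric and finite deck groups it holds up to a covering of bounded degree.
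\end{abstract}

\maketitle

\section{Introduction}

This article determines on which Lie groups the Homogeneity Conjecture fails for finite deck groups, and on which it fails for cyclic groups of all orders $m\ge 3$ at once. An isometry $\gamma$ of a connected Riemannian manifold $M$ is a {\it Clifford--Wolf translation}, or {\it CW-translation}, if its displacement $d(x,\gamma x)$ does not depend on $x$. A group of such isometries will be called a {\it CW-group}. It acts freely. We write $I(M)$ for the isometry group and $I_0(M)$ for its identity component. The following criterion is due to J.A. Wolf (see \cite{Wo1960,Wo2011}).

\begin{proposition}\label{criterion}
Let $M$ be complete, connected and simply connected, and let $\Gamma$ be a discontinuous group of isometries acting freely. Then $\Gamma\backslash M$ is homogeneous if and only if the centralizer of $\Gamma$ in $I_0(M)$ is transitive on $M$. In that case $\Gamma$ is a CW-group.
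\end{proposition}

Wolf proposed a converse to the last assertion.
\smallskip

\noindent{\bf Homogeneity Conjecture}\quad{\it If $\Gamma$ is a discontinuous CW-group of a connected simply connected homogeneous Riemannian manifold $M$, then $\Gamma\backslash M$ is homogeneous.}
\smallskip

The conjecture holds for symmetric spaces \cite{Wo1962}, and for manifolds with a transitive semisimple group of isometries without compact factors \cite{DMW}. The survey \cite{Wo2023} describes further cases and lists group manifolds among the open problems.

The first counter example was found by M. Xu and S. Deng \cite{XD}. For each odd $m\geq3$, they constructed left invariant metrics on $\Sp(2)$ with a cyclic CW-group of order $m$ whose quotient is not homogeneous. A.K. Nguyen \cite{Ng} extended this to $\Sp(n)$ and $\SU(2n)$, $n\geq2$, and to all $m\geq3$. In both papers the metric must be close to a bi-invariant one, with a threshold depending on $m$. Normal homogeneous counter examples, with deck groups of order two or four, appear in \cite{YZ,YZZ}.

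We consider all connected simply connected Lie groups $G$. Let $\mf k$ be the sum of the compact simple ideals of a Levi subalgebra of $\mf g=\mathrm{Lie}(G)$. It is unique up to conjugation. We call $G$ {\it special} if
\[
\mf k\text{ is simple, and }[\mf k,\mf g]\text{ is an ideal of }\mf g\text{ of codimension at most one.}
\]
For example, let $K$ be compact, simply connected and simple. Then $K$ and $K\times\R$ are special, and so is $V\rtimes K$ for a representation $V$ without nonzero fixed vectors. The groups $K\times\R^2$ and $K\times\SU(2)$ are not special.

\begin{theorem}\label{main}
Let $G$ be a connected simply connected Lie group.
\begin{enumerate}
\item Suppose that $\mf k=0$, or that $G$ is special with $\mf k=\mf{su}(2)$. Then $\Gamma\backslash G$ is homogeneous for every left invariant metric and every finite CW-group $\Gamma$.
\item Suppose that $G$ is special with $\mf k$ of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Then some left invariant metric has a CW-group of order two with non-homogeneous quotient. However, for each left invariant metric there is a constant $c$ such that every finite CW-group has a subgroup $\Gamma_0$ of index at most $c$ with $\Gamma_0\backslash G$ homogeneous.
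\item In all other cases, $G$ has a left invariant metric with a circle group $S^1$ of CW-translations such that, for every $m\geq3$, the quotient of $G$ by $\mathbb Z_m\subset S^1$ is not homogeneous.
\end{enumerate}
\end{theorem}

The CW-groups here are arbitrary subgroups of the full isometry group. In (2), a CW-group of prime order greater than $c$ has a homogeneous quotient. So (3) is the exact list of groups on which one metric has counter examples of all odd orders $m\geq3$. Among nontrivial compact groups it omits only $\SU(2)$ and the five exceptional groups. Likewise, (1) is the exact list of groups without finite counter examples.

The proof also removes the closeness assumption from \cite{XD,Ng} (Remark \ref{all-s}), and realizes every nontrivial finite group as the deck group of a counter example (Remark \ref{all-groups}). We do not treat infinite deck groups, which occur only for noncompact $G$. We also do not decide whether $c$ can be chosen independently of the metric.

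There are two main constructions. A classical group can be embedded in a round sphere as a union of Hopf circles. A group with $\mf k\neq0$ which is not special is a principal bundle with a non-flat invariant connection, and the structure group is a CW-group when the base is large. For the converse, we place all finite CW-groups in one compact normal subgroup of the isometry group and determine its orbits.

Section 2 fixes notation and describes the bundle structure. Section 3 deals with compact simple groups. Section 4 completes the construction of the counter examples, and Section 5 proves the homogeneity assertions.

\section{Preliminaries}

\subsection{Left invariant metrics on compact simple groups}
Throughout, $K$ is a compact connected simply connected simple Lie group with a bi-invariant metric $\langle\cdot,\cdot\rangle_\bi$. We put $L(a)u=au$ and $R(b)u=ub^{-1}$, and denote the centralizer of $a$ by $Z_K(a)$. A left invariant metric is identified with a positive definite quadratic form $A$ on the Lie algebra. We write $A(\cdot,\cdot)$ for its bilinear form, and take its eigenvalues with respect to $\langle\cdot,\cdot\rangle_\bi$. Let $K_A=\{b\in K\mid A\circ\Ad(b)=A\}$. By a theorem of T. Ochiai and T. Takahashi \cite{OT},
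\begin{equation}\label{OT}
L(K)\subset I_0(K,A)\subset L(K)R(K_A).
\end{equation}

\begin{lemma}\label{intransitive}
Let $H$ be a proper closed subgroup of $K$ containing a maximal torus. If $a\in K$ is not central and $b\in H$, then the centralizer of $L(a)R(b)$ in $L(K)R(H)$ is not transitive on $K$.
\end{lemma}

\begin{proof}
Otherwise its identity component, which lies in $L(Z_K(a))R(H)$, is transitive. Then $Z_K(a)$ is transitive on $K/H$. Since $H$ contains a maximal torus, $a$ fixes a point of $K/H$, hence every point. The kernel of the action on $K/H$ is a proper closed normal subgroup of $K$, so $a$ is central.
\end{proof}

\subsection{The bundle defined by a compact Levi factor}\label{model}
Let $G$ be connected and simply connected, and let $K\subset G$ correspond to a simple ideal $\mf k_1$ of $\mf k$. By the Levi decomposition, $K$ is compact and simply connected, and there is a homomorphism $\pi:G\to K$ restricting to the identity on $K$. Put $B=G/K$, a simply connected manifold.

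The group $G\times K$ acts on $B\times K$ by $(g,a)(x,k)=(gx,ak)$. Its subgroup $\{(g,\pi(g))\}\cong G$ is simply transitive. So every $(G\times K)$-invariant metric on $B\times K$ is isometric to a left invariant metric on $G$. Splitting the tangent bundle into the vertical distribution and its orthogonal complement shows that the invariant metrics are exactly
\begin{equation}\label{bundle}
g_B+A(k^{-1}dk+\varphi).
\end{equation}
Here $g_B$ is a $G$-invariant metric on $B$, $A$ is a left invariant metric on $K$, and $\varphi$ is a $G$-invariant $\mf k_1$-valued one-form on $B$.

The $G$-invariant real one-forms on $B$ correspond to the linear forms on $\mf g$ vanishing on $[\mf k_1,\mf g]$. Such a form is closed if and only if it vanishes on $[\mf g,\mf g]$.

\begin{lemma}\label{product}
Let $\varphi=0$. If $\Gamma$ is a CW-group of $(K,A)$, then $\id\times\Gamma$ is a CW-group of \eqref{bundle}. If $\Gamma$ is finite and $\Gamma\backslash K$ is not homogeneous, then neither is $\Gamma\backslash(B\times K)$.
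\end{lemma}

\begin{proof}
The metric is a product, which gives the first assertion. Since $K$ has no Euclidean de Rham factor, $I_0(B\times K)=I_0(B)\times I_0(K)$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{CW-translations and CK-vector fields on compact simple groups}

A {\it CK-vector field} is a Killing vector field of constant length. Its integral curves are geodesics.

\subsection{The classical groups}
Nguyen \cite{Ng} obtains CK-vector fields from matrices with square $-1$. The next observation shows that the same identity gives global minimality.

\begin{lemma}\label{hopf}
Let $M$ be a connected submanifold, with the induced metric, of the sphere of radius $r$ about $0$ in a Euclidean space $E$. Let $J$ be an orthogonal complex structure on $E$ such that every $\exp(tJ)$ preserves $M$. Then every $\exp(tJ)$ is a CW-translation of $M$.
\end{lemma}

\begin{proof}
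We may assume $|t|\leq\pi$. The orbit segment from $x$ to $\exp(tJ)x$ is a great circle arc of length $r|t|$. It is minimizing in the sphere and lies in $M$, so it is minimizing in $M$.
\end{proof}

\begin{proposition}\label{classical}
Let $K$ be $\Sp(n)$ with $n\geq2$, $\SU(n)$ with $n\geq3$, or $\Spin(n)$ with $n\geq5$. Then $K$ has a left invariant metric with a circle of CW-translations such that $\mathbb Z_m\backslash K$ is not homogeneous for any $m\geq3$.
\end{proposition}

\begin{proof}
In each case $K$ lies in a real algebra $E$ with a Euclidean norm invariant under left and right multiplication by $K$. We choose $D\in E$, commuting with a maximal torus $T$ of $K$, such that $x\mapsto xD$ embeds $K$ in the sphere of radius $|D|$. The induced metric is the left invariant metric $A(u)=|uD|^2$, and $T\subset K_A$. The complex structure $J$ will be a left multiplication.

For $\Sp(n)$, take $E=\mathbb H^{n\times n}$, $D=\mathrm{diag}(2,1,\dots,1)$ and $J=\mathbf iI_n$. The conjugate vectors $\mathrm{diag}(\mathbf i,0,\dots,0)$ and $\mathrm{diag}(0,\dots,0,\mathbf i)$ have different lengths, so $K_A\neq K$. The map $\exp(tJ)$ acts as $L(e^{\mathbf it}I_n)$.

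For $\Spin(n)$, let $E$ be the Clifford algebra with generators $e_1,\dots,e_n$, where $e_j^2=-1$ and the standard monomials are orthonormal. Take $J=e_1e_2$ and $D=2+e_1e_2e_3e_4$, which is invertible since $(e_1e_2e_3e_4)^2=1$. The vectors $u_\pm=e_1e_2\pm e_3e_4$ are conjugate by $e_4e_5$, while $u_+D=u_+$ and $u_-D=3u_-$. So $K_A\neq K$. The map $\exp(tJ)$ acts as $L(\cos t+\sin t\,e_1e_2)$.

For $\SU(n)$, take $E=\mathbb C^{n\times n}$, $D=\mathrm{diag}(1,\dots,1,0)$ and $J=\mathrm{diag}(\mathbf i,\dots,\mathbf i,-\mathbf i)$. The map $x\mapsto xD$ identifies $\SU(n)$ with the Stiefel manifold of orthonormal $(n-1)$-frames in $\mathbb C^n$, which is preserved by all of $\mathrm U(n)$. The conjugate vectors $\mathrm{diag}(\mathbf i,-\mathbf i,0,\dots,0)$ and $\mathrm{diag}(\mathbf i,0,\dots,0,-\mathbf i)$ have different lengths, so $K_A\neq K$. The map $\exp(tJ)$ acts on $\SU(n)$ by
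\[
x\mapsto e^{tJ}\,x\,\mathrm{diag}(1,\dots,1,\det e^{-tJ}).
\]
This is $L(a)R(b)$, where $a\in\SU(n)$ is a scalar multiple of $e^{tJ}$ and $b\in T$.

In all three cases Lemma \ref{hopf} gives a free action of $\R/2\pi\mathbb Z$ by CW-translations $L(a)R(b)$, with $b\in T$, and $a$ is central only for $t\in\pi\mathbb Z$. Taking $t=2\pi/m$, we conclude by \eqref{OT}, Lemma \ref{intransitive} and Proposition \ref{criterion}.
\end{proof}

On $\SU(3)$, the generator of $\mathbb Z_m$ is neither a left nor a right translation. So the dichotomy stated in \cite[Section 9]{Wo2023} does not hold in general, and we make no use of it.

\begin{remark}\label{all-s}
The metrics of \cite{Ng} are $|u|^2+(s-1)|ux_0|^2$, with $x_0$ a unit vector. Those of \cite{XD} are $\frac12|u|^2+\frac13(s-1)|ux_0|^2$, where $x_0\in\mathbb H^2$ is a unit spinor fixed by $\mathrm G_2$. For every $s>0$, both have the form $|uD|^2$ with $D$ invertible. By Lemma \ref{hopf}, the examples of those papers work for all $s>0$ with $s\neq1$. On $\Sp(n)$ one can replace $\mathbf i$ by any unit imaginary quaternion. So every finite subgroup of $\Sp(1)$ of order at least three gives a counter example there.
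\end{remark}

\subsection{The exceptional groups}
In this subsection $K$ is exceptional, with Lie algebra $\mf k$.

\begin{proposition}\label{involution}
Some left invariant metric on $K$ has a CW-group of order two with non-homogeneous quotient.
\end{proposition}

\begin{proof}
A maximal torus contains at least three involutions, and the center contains at most one. Let $a$ be a noncentral involution. Fix $\xi\neq0$ in $\mf k$ and put $A(u)=|u|_\bi^2+\langle u,\xi\rangle_\bi^2$.

For a conjugate $b$ of $a$, let $\Lambda$ be the set of $v\in\mf k$ with $\exp v=b$ and $|v|_\bi=d_\bi(e,b)$. We claim that $\Lambda$ is connected. Since $K$ is simply connected, $Z_K(b)$ is connected, and exactly one point of the closed fundamental alcove has exponential conjugate to $b$ \cite[Ch.~IX, \S5]{Bo}. Conjugate $v\in\Lambda$ to a dominant vector $v'$. The highest root $\alpha$ satisfies $\alpha(v')\leq2\pi$, for otherwise reflection in the wall $\alpha=2\pi$ would give a shorter vector with exponential conjugate to $b$. Thus $v'$ lies in the closed alcove. So any two elements of $\Lambda$ are conjugate, necessarily by an element of $Z_K(b)$. Hence $\Lambda$ is one $Z_K(b)$-orbit, which proves the claim.

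As $b=b^{-1}$, we have $\Lambda=-\Lambda$. So some $v\in\Lambda$ satisfies $\langle v,\xi\rangle_\bi=0$. The curve $\exp(tv)$, $0\le t\le1$, has $A$-length $d_\bi(e,a)$. Since $A\geq|\cdot|_\bi^2$, we get $d_A(e,b)=d_\bi(e,a)$. Therefore $d_A(x,ax)=d_A(e,x^{-1}ax)$ is constant.

Finally, $K_A=\{h\mid\Ad(h)\xi=\pm\xi\}$ is a proper subgroup containing a maximal torus. Apply \eqref{OT}, Lemma \ref{intransitive} and Proposition \ref{criterion}.
\end{proof}

\begin{lemma}\label{noCK}
If $A$ is not bi-invariant, then every CK-vector field of $(K,A)$ generates right translations.
\end{lemma}

\begin{proof}
By \eqref{OT}, the field generates $L(\exp tw)R(\exp t\eta)$ for some $w,\eta\in\mf k$. Constant length means that $A(\Ad(k)w-\eta)$ is independent of $k$. Let $Q\neq0$ be the traceless part of $A$. Then
\begin{equation}\label{quadric}
Q(\Ad(k)w)=2A(\Ad(k)w,\eta)+\mathrm{const}.
\end{equation}
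The basic invariant polynomials of an exceptional Lie algebra, other than the Killing form, have degree at least five \cite[Ch.~VI, Plates V--IX]{Bo}. Hence there is a constant $\kappa$ such that, for all $y\in\mf k$,
\[
\int_KQ(\Ad(k)y)\,A(\Ad(k)y,\eta)\,dk=0,\qquad
\int_KQ(\Ad(k)y)^2\,dk=\kappa|y|_\bi^4 .
\]
Indeed, the integrals are invariant homogeneous polynomials in $y$ of degrees three and four. We have $\kappa>0$ because $Q\neq0$, and $\int_KQ(\Ad(k)y)\,dk=0$ because $Q$ is traceless. Multiplying \eqref{quadric} by $Q(\Ad(k)w)$ and integrating gives $\kappa|w|_\bi^4=0$. So $w=0$.
\end{proof}

\section{Counter examples from invariant connections}

We use the notation of Section \ref{model}. The metrics below are classical connection metrics of Kaluza--Klein type.

\begin{proposition}\label{connection}
Suppose that $[\mf k_1,\mf g]$ is not an ideal of codimension at most one in $\mf g$. Then there is a metric \eqref{bundle} for which $L(K)$ is a CW-group, and for which $L(\Gamma)\backslash(B\times K)$ is not homogeneous for any finite noncentral subgroup $\Gamma\subset K$.
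\end{proposition}

\begin{proof}
We first choose $\varphi$ so that its curvature satisfies
\begin{equation}\label{rankone}
F(X,Y):=d\varphi(X,Y)-[\varphi(X),\varphi(Y)]=\omega(X,Y)\,\xi,
\end{equation}
where $\omega$ is a nonzero invariant two-form and $0\neq\xi\in\mf k_1$. If $[\mf k_1,\mf g]\neq[\mf g,\mf g]$, there is an invariant one-form $\alpha$ with $d\alpha\neq0$, and we take $\varphi=\alpha\,\xi$. Otherwise $[\mf k_1,\mf g]$ is an ideal, so its codimension is at least two. Then there are independent closed invariant one-forms $\alpha_1,\alpha_2$, and we take $\varphi=\alpha_1\xi_1+\alpha_2\xi_2$ with $[\xi_1,\xi_2]\neq0$.

Fix an invariant metric $g_B$, put $\theta=k^{-1}dk+\varphi$, and give $M=B\times K$ the metric $\lambda^2g_B+|\theta|_\bi^2$. The right invariant fields of $K$ are CK-vector fields on $M$, so the fibers $\{x\}\times K$ are totally geodesic. The horizontal lift of a field $Y$ on $B$ is $\widetilde Y=Y-\varphi(Y)$, where $\mf k_1$ is identified with the left invariant fields on $K$. Thus
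\begin{equation}\label{bracket}
\theta([\widetilde X,\widetilde Y])=-F(X,Y).
\end{equation}
Fix $\ell$ larger than the diameter of $K$ and than the length of some nonconstant closed geodesic of $K$.
\smallskip

\noindent{\bf Claim.} For large $\lambda$, a geodesic of length at most $\ell$ whose endpoints lie in one fiber is contained in that fiber.
\smallskip

Let $\beta:[0,1]\to M$ be such a geodesic, with projection $x(t)$, and put $w=\theta(\dot\beta)$. The derivative of $\langle\dot\beta,\widetilde Y\rangle$ is half the Lie derivative of the metric along $\widetilde Y$, evaluated on $\dot\beta$. Using \eqref{bracket} and $\langle[\varphi(Y),w],w\rangle_\bi=0$, we obtain the usual equation
\[
\lambda^2g_B(\nabla_t\dot x,Y)=\langle F(Y,\dot x),w\rangle_\bi .
\]
Measure lengths on $B$ by $g_B$. Then $\nu=|\dot x|$ is constant, $\nu\leq\ell/\lambda$, and $|\nabla_t\dot x|\leq C\ell\lambda^{-2}\nu$, where $C$ is the norm of the invariant tensor $F$.

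By homogeneity there is $r>0$, independent of $x(0)$, such that $f=\frac12d_B(x(0),\cdot)^2$ is smooth with Hessian at least $\frac12g_B$ on the $r$-ball about $x(0)$. Take $\lambda$ with $\ell/\lambda<r$ and $C\ell\lambda^{-2}<\frac12$. Along $x(t)$ we have $|\nabla f|\leq\nu$, so
\[
(f\circ x)''\geq\nu^2\left(\tfrac12-C\ell\lambda^{-2}\right).
\]
Both $f\circ x$ and its derivative vanish at $0$, and $f(x(1))=0$. Hence $\nu=0$, which proves the claim.

By the claim, a shortest geodesic from $(x,k)$ to $(x,ak)$ lies in the fiber. Its length is $d_\bi(e,a)$, so $L(K)$ is a CW-group.

The claim also shows that the initial vectors of geodesic loops of length at most $\ell$ are vertical. At each point they include a nonzero adjoint orbit, so they span the vertical space. Therefore every isometry of $M$ preserves the vertical and horizontal distributions. By \eqref{rankone} and \eqref{bracket}, it also preserves the vertical line field spanned by the left invariant field $\xi$.

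Suppose that the centralizer of $L(a)$ is transitive on $M$. The stabilizer of a fiber in this centralizer is then transitive on that fiber. So the isometries of $(K,\langle\cdot,\cdot\rangle_\bi)$ which commute with $L(a)$ and preserve the line field form a transitive compact group. Its identity component lies in $L(K)R(H)$, where $H=\{h\mid\Ad(h)\xi=\pm\xi\}$. By Lemma \ref{intransitive}, $a$ is central. Proposition \ref{criterion} finishes the proof.
\end{proof}

\begin{remark}\label{all-groups}
Every nontrivial finite group embeds noncentrally in some $\SU(n)$. By Proposition \ref{connection}, it is the deck group of a counter example on $\SU(n)\times\SU(2)$.
\end{remark}

\begin{proof}[Proof of the existence assertions in Theorem \ref{main}]
If $G$ is special and $\mf k$ has rank at least two, combine Lemma \ref{product} with Proposition \ref{classical} or \ref{involution}.

Suppose that $\mf k\neq0$ and $G$ is not special, and let $\mf k_1$ be a simple ideal of $\mf k$. If $\mf k_1=\mf k$, Proposition \ref{connection} applies by definition. If $\mf k_1\neq\mf k$, it applies because the centralizer of $\mf k_1$, which is a complement of $[\mf k_1,\mf g]$, has dimension at least three. Take a circle in a root subgroup $\SU(2)\subset K$. Its elements of order $m\geq3$ are not central, and (3) follows.
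\end{proof}

\section{Homogeneous quotients}

Let $M$ be $G$ with an arbitrary left invariant metric. Put $I=I(M)$ and $\mf i=\mathrm{Lie}(I)$, and regard $\mf g$ as the Lie algebra of $L(G)\subset I$. The group $I$ acts properly and has finitely many components. It therefore has a largest compact normal subgroup $N$, the intersection of its maximal compact subgroups. Let $\mf n=\mathrm{Lie}(N)$.

\subsection{Reduction to a compact normal subgroup}
The first lemma is a case of known results on bounded conjugacy classes (compare \cite{Ti,Wa}). We include a proof.

\begin{lemma}\label{inN}
Every CW-translation of finite order belongs to $N$.
\end{lemma}

\begin{proof}
Its conjugates have the same displacement, so its conjugacy class is relatively compact. Let $\gamma$ be its image in $\bar I=I/N$, a group with no nontrivial compact normal subgroup. We show that $\gamma=e$.

The connected nilradical $U$ of $\bar I$ is closed. Its maximal torus is normal in $\bar I$, hence trivial, so $U$ is simply connected. The map $u\mapsto u\gamma u^{-1}\gamma^{-1}$ of $U$ is bounded, and polynomial in exponential coordinates. It is therefore constant, and $\gamma$ lies in the centralizer $C$ of $U$, a closed normal subgroup of $\bar I$.

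An element of the radical of a Lie algebra which centralizes the nilradical belongs to the nilradical. So the radical of $\mf c=\mathrm{Lie}(C)$ is the center of $\mathrm{Lie}(U)$. Hence $\mf c$ is the direct sum of this center and the semisimple ideal $\mf s=[\mf c,\mf c]$. The compact simple ideals of $\mf s$ would generate a compact normal subgroup, so there are none. Thus $\mf s$ is spanned by ad-nilpotent elements $X$. For such $X$, the map $t\mapsto e^{t\,\ad X}\Ad(\gamma)e^{-t\,\ad X}$ is a bounded polynomial. So $\Ad(\gamma)$ commutes with $\ad X$, which gives $\Ad(\gamma)X=X$.

We have shown that $\Ad(\gamma)-1$ vanishes on $\mf c$. Its image lies in $\mf c$ because $C$ is normal. Thus $\Ad(\gamma)$ is unipotent of finite order, hence trivial, and the conjugacy class of $\gamma$ is finite. By Dietzmann's lemma, a finite conjugation invariant set of torsion elements generates a finite normal subgroup. So $\gamma=e$.
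\end{proof}

Let $Z$ be the identity component of the centralizer of $N$ in $I$, with Lie algebra $\mf z$. It is closed and normal. Since $N$ is normal, it acts trivially on an $\Ad(N)$-invariant complement of $\mf n$ in $\mf i$. This gives the standard decomposition
\begin{equation}\label{NZ}
\mf i=\mf n+\mf z,\qquad I_0(M)=N_0Z,
\end{equation}
where $N_0$ is the identity component of $N$.

\begin{proposition}\label{structure}
If $\mf k=0$, then $Z$ is transitive on $M$. If $G$ is special, then either $Z$ is transitive, or $M$ is isometric to $B\times K$ with a metric
\begin{equation}\label{twisted}
g_B+A_x(u^{-1}du),\qquad (x,u)\in B\times K,
\end{equation}
in such a way that:
\begin{enumerate}
\item[(a)] the forms $A_x$ are all $\Ad(K)$-conjugate to one form $A$;
\item[(b)] $N$ contains $\id\times L(K)$, and each $\gamma\in N$ has the form $\id\times\gamma_0$.
\end{enumerate}
\end{proposition}

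\begin{proof}
Let $\mf a$ be the sum of $\mf z$ and the center of $\mf n$. By \eqref{NZ}, $\mf i=[\mf n,\mf n]\oplus\mf a$ is a direct sum of ideals, and $[\mf a,\mf a]\subset\mf z$. Let $\rho$ be the projection onto $[\mf n,\mf n]$, and let $\mf r$ be the radical of $\mf g$. As $\rho(\mf g)$ is a subalgebra of a compact Lie algebra, $\rho$ kills the noncompact Levi factors, and $\rho(\mf g)=\rho(\mf r)\oplus\rho(\mf k)$ with $\rho(\mf r)$ central.

Suppose first that $\rho(\mf k)=0$. Then $[\mf g,\mf g]\subset\mf z$. So the closure of the image of $G$ in the compact group $I_0(M)/Z$ is a torus. It is transitive on the manifold $Z\backslash M$, which is therefore a torus. But $M\to Z\backslash M$ is a bundle with connected fibers, so $Z\backslash M$ is simply connected. Hence $Z$ is transitive.

Now let $G$ be special and $\rho(\mf k)\neq0$. The centralizer of $\mf k$ in $\mf g$ has dimension at most one. So $G=G_{\mf r}\rtimes K$, where $G_{\mf r}=\ker\pi$ is simply connected and solvable, and has no nontrivial compact subgroup.

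The algebra $\mf g$ lies in the direct sum of the commuting subalgebras $\mf a\oplus\rho(\mf r)$ and $\rho(\mf k)$. Integrating the two projections gives homomorphisms $\sigma:G\to I$ and $\rho:K\to N$ with commuting images, such that
\[
L(g)=\sigma(g)\,\rho(\pi(g)).
\]
Thus $G\times K$ acts on $M$, and $\Delta=\{(g,\pi(g))\}$ is simply transitive. Let $H\subset G\times K$ be the isotropy group of a point $o$. Multiplication $\Delta\times H\to G\times K$ is a diffeomorphism. Hence so is
\[
H\to K,\qquad(g,k)\mapsto\pi(g)^{-1}k.
\]
So $H$ is compact, connected and simply connected, with $\pi_3(H)=\mathbb Z$. It is therefore simple, of the same dimension as $K$.

Each of the homomorphisms $p_1(g,k)=\pi(g)$ and $p_2(g,k)=k$ from $H$ to $K$ is thus trivial or an isomorphism, and they agree only at the identity. They cannot both be isomorphisms, since every automorphism of $K$ has a nontrivial fixed point \cite[Ch.~IX, \S5]{Bo}. If $p_1$ were trivial, the projection of $H$ to $G$ would be a compact subgroup of $G_{\mf r}$. Then $H=\{e\}\times K$ would be normal and would act trivially on $M$, contradicting $\rho(\mf k)\neq0$. So $p_1$ is an isomorphism and $p_2$ is trivial. Hence $H=K'\times\{e\}$ for a Levi subgroup $K'$ of $G$. Levi subgroups are conjugate, so after moving $o$ we may assume $K'=K$.

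Now $M=B\times K$, with a metric of the form \eqref{bundle}. Since $G$ is special, the invariant one-forms on $B$ are closed and form a space of dimension at most one. So $\varphi=\xi\,dt$ for some $\xi\in\mf k$ and some function $t$ on $B$. The substitution $u=k\exp(t(x)\xi)$ gives \eqref{twisted} with $A_x=A\circ\Ad(\exp t(x)\xi)$. This proves (a). Moreover $\id\times L(K)=\rho(K)\subset N$.

Since $N$ is compact and normal, $\{g\in G\mid L(g)o\in No\}$ is a compact subgroup of $G$. It contains $K$ and meets $G_{\mf r}$ trivially, so it equals $K$. Thus $No=L(K)o=\rho(K)o$ is the fiber through $o$. Translating by $\sigma(G)$, we see that $N$ preserves every fiber. It then permutes the leaves $B\times\{u\}$ of the orthogonal distribution, which proves (b).
\end{proof}

\subsection{CW-translations along the fibers}
In the next two lemmas, $M$ is as in \eqref{twisted}, with properties (a) and (b), and $A$ is not bi-invariant.

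\begin{lemma}\label{su2}
Let $K=\SU(2)$ and $\gamma\in N$. If $\gamma$ and $\gamma^2$ are CW-translations of $M$, then $\gamma_0$ is a right translation.
\end{lemma}

\begin{proof}
We have $\dim K_{A_x}\leq1$. By \eqref{OT}, $L(K)$ is the commutator subgroup of $I_0(K,A_x)$, so it is normal in $I(K,A_x)$. All automorphisms of $\SU(2)$ are inner. Hence $\gamma_0=L(a)R(b)$, where $\Ad(b)$ preserves every $A_x$. Assume $a\neq\pm1$.

{\it Case 1: $b=\pm1$.} We may take $b=1$. Let $v$ be the unique shortest logarithm of $a$, and $\lambda$ the least eigenvalue of $A$. Every curve from $(x,u)$ to $(x,au)$ has length at least $\sqrt\lambda\,|v|_\bi$. Equality holds exactly when the curve stays in the fiber, traces the arc $u\exp(t\Ad(u^{-1})v)$, and $\Ad(u^{-1})v$ lies in the $\lambda$-eigenspace of $A_x$. As $u$ varies, $\Ad(u^{-1})v$ takes every direction. So the last condition holds for some $u$ but not for all, and $\gamma$ is not a CW-translation. This case does not use the hypothesis on $\gamma^2$.

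{\it Case 2: $b^2=-1$.} Then $\gamma_0^2=L(-a^2)$. By Case 1, $a^2$ is central, so $a^2=-1$. Hence $a$ and $b$ are conjugate, and $\gamma$ has a fixed point. A CW-translation with a fixed point is the identity, which contradicts $a\neq\pm1$.

{\it Case 3: $b^2\neq\pm1$.} Then $\Ad(b)$ is a rotation about an axis $\R y$ through an angle other than $0$ and $\pi$. So the eigenspaces of each $A_x$ are $\R y$ and $y^\perp$. By (a), $A_x$ is independent of $x$, and we may call it $A$. The metric is a product, so $\gamma_0$ is a CW-translation of $(K,A)$.

Choose $u$ with $u^{-1}au=\exp z$ for some $z\perp y$. Let $\beta:[0,1]\to K$ be a shortest geodesic from $u$ to $\gamma_0u$, and write $\dot\beta(0)=uv$. We use the argument of V. Ozols \cite{Oz}. The second half of $\beta$, followed by the first half of $\gamma_0\beta$, joins $\beta(\frac12)$ to its image and has length equal to the displacement. So it is smooth, that is, $\dot\beta(1)=d\gamma_0\dot\beta(0)$.

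Let $X_w$ be the right invariant field of $w\in\mf k$. Then $\langle\dot\beta,X_w\rangle$ is constant along $\beta$, and $d\gamma_0X_w=X_{\Ad(a)w}$. Hence the linear form $w\mapsto A(v,\Ad(u^{-1})w)$ is $\Ad(a)$-invariant. Equivalently, $A(v,\cdot)$ is invariant under the nontrivial rotation $\Ad(\exp z)$, so it vanishes on $z^\perp$. As $z$ is an eigenvector of $A$, we get $v\in\R z$. Eigenvectors of $A$ generate geodesics, so $\beta(t)=u\exp(tv)$. At $t=1$ this reads $\exp v=(\exp z)b^{-1}$. Thus $b\in\exp(\R z)\cap\exp(\R y)=\{\pm1\}$, a contradiction.

So $a=\pm1$, and $\gamma_0$ is a right translation.
\end{proof}

\begin{lemma}\label{small}
Let $K$ be exceptional. There is a neighborhood $W$ of the identity in $N$ such that $\gamma_0$ is a right translation for every CW-translation $\gamma\in W$.
\end{lemma}

\begin{proof}
Small CW-translations are generated by CK-vector fields (see \cite{BN}). We give the argument in the form needed here. By (a) and (b), $\|X\|=\sup_M|X|$ is finite for $X\in\mf n$, so it is an $\Ad(I)$-invariant norm on $\mf n$. Let $W$ consist of all $\exp X$ with $\|X\|$ less than the injectivity radius of $M$. Suppose that such an element $\gamma=\exp X$ has constant displacement $\delta$. The integral curves of $X$ show that $\delta\leq\inf_M|X|$.

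By homogeneity there are $I$-conjugates $X_j$ of $X$ with $|X_j(o)|\to\|X\|$. A subsequence converges to some $X'\in\mf n$ with $|X'(o)|=\|X'\|=\|X\|$. Since $o$ is a critical point of $|X'|^2$, the integral curve of $X'$ through $o$ is a geodesic. It minimizes on $[0,1]$, so
\[
\|X\|=d(o,(\exp X')o)=\lim d(o,(\exp X_j)o)=\delta.
\]
Thus $|X|$ is constant. Now apply Lemma \ref{noCK} to its restriction to a fiber.
\end{proof}

\begin{proof}[Proof of the homogeneity assertions in Theorem \ref{main}]
Let $G$ be as in (1) or (2), and let $\Gamma$ be a finite CW-group. By Lemma \ref{inN}, $\Gamma\subset N$. If $Z$ is transitive, then $\Gamma\backslash M$ is homogeneous by Proposition \ref{criterion}. Otherwise Proposition \ref{structure} gives the description \eqref{twisted}.

If $A$ is bi-invariant, then $M$ is the Riemannian product of $B$ and the symmetric space $K$, and $\Gamma$ is a CW-group of $K$. The conjecture holds for symmetric spaces \cite{Wo1962}, so $B\times(\Gamma\backslash K)$ is homogeneous.

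Suppose that $A$ is not bi-invariant. Let $\Gamma_0$ be the subgroup of those $\gamma\in\Gamma$ for which $\gamma_0$ is a right translation. It commutes with $Z$ and with $\id\times L(K)$. The second group is transitive on each fiber. By \eqref{NZ}, the first is transitive on the set of fibers, which are the $N$-orbits. So $\Gamma_0\backslash M$ is homogeneous.

If $K=\SU(2)$, Lemma \ref{su2} gives $\Gamma_0=\Gamma$, which proves (1). If $K$ is exceptional, take $W$ from Lemma \ref{small} and a neighborhood $V$ of the identity in $N$ with $V^{-1}V\subset W$. Cover $N$ by $c$ left translates of $V$. The number $c$ depends only on the metric. Two elements of $\Gamma$ in the same translate lie in the same left coset of $\Gamma_0$. Hence $[\Gamma:\Gamma_0]\leq c$, which proves (2).
\end{proof}

\end{document}
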